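# Deterministic Cooperative Collect with Nearly Log-Squared Overhead

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the *cooperative collect* problem, each of $n$ asynchronous processes must learn the values of $n$ single-writer registers, and the processes may share what they have read. The best published bounds on the total number of steps are $O(n\log^7 n)$ for deterministic algorithms (Chlebus *et al.*, STOC'04) and $O(n\log^3 n)$ for randomized algorithms against a restricted scheduler (Aspnes and Hurwood, PODC'96). We first develop a counting argument that tracks the flow of information through overlapping blocks of registers under any schedule. We then use it to obtain a deterministic algorithm with work $O(n\log^2 n(\log\log n)^4)$. Finally, we prove that $\Omega(n\log^2 n/\log\log n)$ steps are necessary for a class of deterministic algorithms that includes ours and every algorithm with a fixed communication pattern. The optimal work in this class is therefore $n(\log n)^{2+o(1)}$.

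## I. Introduction

Shared-memory algorithms for consensus, snapshots and timestamps repeatedly ask a process to read one register of every other process [4]. If each of $n$ processes does this alone, the system performs about $n^2$ reads, most of which duplicate one another.

*Cooperative collect*, abstracted by Saks, Shavit and Woll [1], asks how much of this duplication can be avoided. A process may publish the values it has gathered in its own register, so that others obtain them in one step. The obstacle is *asynchrony*. Any process may be delayed forever, so nobody can wait, and nobody knows in advance which registers will be worth reading.

Ajtai *et al.* [2] gave a deterministic algorithm with $O(n^{3/2}\operatorname{polylog} n)$ total steps, or *work*. Aspnes and Hurwood [3] obtained $O(n\log^3 n)$ with high probability by a randomized algorithm, assuming a content-oblivious scheduler. Chlebus, Kowalski and Shvartsman [5] then used expanders to reach $O(n\log^7 n)$ deterministically, which to our knowledge is still the best published deterministic bound. The known lower bound is $\Omega(n\log n)$ (see [3]). For the related Write-All problem, where multi-writer registers are allowed, Alistarh *et al.* [6] give deterministic work $O(n\log^7 n)$ for $n$ tasks and $n$ processes.

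We study two questions.

- *Upper bound:* how small can the logarithmic overhead of a deterministic collect be?
- *Lower bound:* can a well-chosen communication pattern, such as a family of expanders, attain $O(n\log n)$?

Fig. 1 illustrates the role of the schedule. Each of four processes reads its own value, then the register of its partner in $\{1,2\},\{3,4\}$, then that of its partner in $\{1,3\},\{2,4\}$. It publishes its knowledge after every read. In lockstep, everyone learns everything. If the processes run one after another, only the last one does.

| Schedule | Process 1 | Process 2 | Process 3 | Process 4 |
|---|---|---|---|---|
| Lockstep | 1, 2, 3, 4 | 1, 2, 3, 4 | 1, 2, 3, 4 | 1, 2, 3, 4 |
| One after another | 1 | 1, 2 | 1, 3 | 1, 2, 3, 4 |

*Fig. 1. The values learned with the same communication pattern under two schedules.*

Our contributions are as follows.

- We show that, when processes scan suitably overlapping blocks of registers, every sufficiently large portion of an execution contains a broadcast from one event followed by a gathering at another (Lemmas 4–6).
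- We deduce a deterministic wait-free collect algorithm with work $O(n\log^2 n(\log\log n)^4)$ (Theorem 1). This improves on [5], and also on the randomized bound of [3].
- We answer the second question negatively. Every deterministic algorithm with a fixed communication pattern, and more generally with polylogarithmic *reach* (Definition 2), needs work $\Omega(n\log^2 n/\log\log n)$ (Theorem 2).

The lower bound does not cover algorithms of unrestricted reach, for which a gap of $(\log n)^{1+o(1)}$ remains. Our algorithm uses tables that depend only on $n$ and are shown to exist by the probabilistic method.

Several ingredients come from earlier work. Giving each process its own order of the tasks is due to Anderson and Woll [7], and combining such orders with gossip on expanders appears in [8], [9]. Our counting argument uses least elements of reachability sets under a random order, as in Cohen [10]. The layering in Lemma 8 follows Mirsky [11], and Lemma 9 adapts the query-tree estimate of Nguyen and Onak [12].

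Section II fixes the model and the combinatorial tools. Section III presents and analyzes the algorithm, Section IV proves the lower bound, and Section V concludes.

## II. Preliminaries

We write $[n]=\{1,\dots,n\}$, take $\log$ to base 2, and assume that $n$ is sufficiently large. Let $L=\lceil\log n\rceil$ and $\ell=\lceil\log L\rceil$. The main symbols are listed in Appendix C.

### A. The Collect Problem

Each process $p\in[n]$ owns an atomic register of unrestricted size with two fields. The *input* $x_p$ never changes and has at least two possible values. The *note* is initially empty, and only $p$ can write it.

In one step, a process *probes* (reads) an input, reads a note, or writes its own note. Letting one read return both fields would change step counts by a factor of at most two. A *schedule* is an arbitrary sequence of process indices that specifies who takes each step.

**Definition 1** (Collect and work). In a *collect algorithm*, processes start with no information about the inputs, and every process that halts outputs $(x_1,\dots,x_n)$. The *work* of the algorithm is the supremum, over all inputs and schedules, of the total number of steps.

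### B. The Reach of an Algorithm

We say that $p$ has *heard from* $q$ if $p$ has read a note written by $q$, or a note whose writer had heard from $q$ when writing it. A read of another process's note is *blind* if the reader has not yet heard from that process.

**Definition 2** (Reach). An algorithm has *reach* $\kappa$ if, for every process $p$ and every $s\ge1$, there is a set $\Gamma(p,s)$ of at most $\kappa s$ processes with the following property. In every execution, all blind reads among the first $s$ steps of $p$ go to members of $\Gamma(p,s)$.

**Example 1.** If every process reads notes in a predetermined sequence, the algorithm has reach 1. If it switches adaptively among $\kappa$ such sequences, it has reach $\kappa$. In both cases, probes and non-blind reads may depend arbitrarily on what the process has seen.

### C. Expanding Partitions and Probing Orders

We need two combinatorial objects, whose existence is proved in Appendices A and B. The first is a family of partitions satisfying a Hall-type condition: a small set of processes meets many blocks. Blocks of different partitions are always counted as different.

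**Lemma 1.** *For all integers $D\ge1$ and $1\le B\le n$, there is a family $\mathcal P(D,B)$ of $D$ partitions of $[n]$, each into $\lceil n/B\rceil$ blocks of size at most $B$, such that every $X\subseteq[n]$ with*
$$|X|\le \frac{n^{1-4/D}}{4B}$$
*meets at least $D|X|/2$ blocks.*

The second ensures that many probes cannot all miss a large part of the unknown inputs. If $y>|U|$, "the first $y$ elements of $U$" means all of $U$.

**Lemma 2.** *There are linear orders $\pi_1,\dots,\pi_n$ of $[n]$ with the following property. Let $\emptyset\ne V\subseteq U\subseteq[n]$, let $\emptyset\ne X\subseteq[n]$, and let $y_p\in\{0,\dots,n\}$ for $p\in X$. Suppose that, for each $p\in X$, none of the first $y_p$ elements of $U$ under $\pi_p$ lies in $V$. Then*
$$\frac{|V|}{|U|}\sum_{p\in X}y_p\le 3(|U|+|X|)\ln n. \tag{1}$$

## III. A Block-Scanning Algorithm with Nearly Log-Squared Overhead

We first describe the algorithm. We then show that any $\Theta(nL\ell^2)$ of its rounds, suitably chosen, contain a broadcast followed by a gathering. Finally, we bound how often this can happen.

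### A. The Algorithm

Let $\Lambda=2^{3\ell}\ge L^3$ and $I=\ell+7$. For each pair $(D,B)$, process $p$ has a fixed cyclic list of the at most $DB$ processes that share a block of $\mathcal P(D,B)$ with it.

**Construction 1.** Each process $p$ runs phases $j=0,1,2,\dots$ at its own pace. Phase $j$ consists of $\Lambda^{j+2}$ *rounds*. In each round, $p$ does the following.

1. It probes the first input, in the order $\pi_p$, that it does not know.
2. For each $D=2^i$ with $3\le i\le I$, and each power of two $B$ with $\Lambda^j\le B\le\min\{n,\Lambda^{j+2}\}$, it reads the note of the next process on its $(D,B)$-list and learns the inputs recorded there.
3. It writes all the inputs it knows in its note. If it knows all $n$, it outputs them and halts.

The outputs are correct, and the algorithm has reach 1. A process performs at most $n$ rounds, because every probe teaches it a new input. A phase uses at most $6\ell+1$ values of $B$, so a round takes $O(\ell^2)$ steps.

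Fix an execution. For a completed round $e$, let $U(e)$ be the set of indices of the inputs that its owner does not know at the end of $e$. Call $e$ *open* if $U(e)\neq\emptyset$, and let $E_j$ be the set of open rounds of phase $j$. Each process starts at most one round that is not open, so it suffices to bound $\sum_j|E_j|$.

For open rounds $e$ and $f$, write $e\to f$ if $f$ is a later round of the same process, or if $f$ reads the note of the owner of $e$ after the write of $e$. Let $\preceq$ be the reflexive and transitive closure of $\to$. If $e\preceq f$, we call $e$ an *ancestor* of $f$ and $f$ a *descendant* of $e$. Since notes only grow,
$$e\preceq f\quad\Longrightarrow\quad U(f)\subseteq U(e).$$

A set of rounds is *contiguous* if the rounds it contains from each process are consecutive rounds of that process. Intersections of contiguous sets are contiguous. If a real function on a contiguous set is monotone with respect to $\preceq$, then the preimage of an interval is contiguous.

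Call phase $j$ *sparse* if at most $n/\Lambda^j$ processes own a round of $E_j$. In Lemmas 4–8 we assume that phase $j$ is sparse. The proof of Theorem 1 shows that every phase is.

### B. Counting Rounds by Random Labels

The next lemma is the standard bound on the number of records in a random order.

**Lemma 3.** *Order a finite set $G$ uniformly at random. Let $(A_t)$ and $(A'_t)$ be two sequences of subsets of $G$, each either increasing or decreasing, in which every set has size at least $m\ge1$. The expected number of distinct pairs $(\min A_t,\min A'_t)$ is at most $2H$, where $H=1+\ln(|G|/m)$.*

*Proof.* Refine one of the chains by adding one element at a time. The element that raises the size to $k$ is a new minimum with probability $1/k$. Hence the chain has at most $H$ distinct minima in expectation. Each coordinate of the pair moves monotonically, so the number of pairs is at most the sum of the two counts. ∎

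For $2\le i\le I$, define
$$m_i=2^{i-2}\,n^{1-4/2^i}.$$
This sequence is increasing and $m_2=1$. Since $2^I\ge128L$, we also have $m_I\ge16nL$.

A map $F$ from rounds to sets is *increasing* if $e\preceq f$ implies $F(e)\subseteq F(f)$, and *decreasing* if it implies $F(e)\supseteq F(f)$. The following lemma is the core of the analysis. We will apply it to sets of ancestors and descendants.

**Lemma 4.** *Let $D=2^i$ with $3\le i\le I$, and let $Q\subseteq E_j$ be contiguous. Let $F_1,F_2$ map $Q$ to subsets of a finite set $G$, with each map increasing or decreasing. Suppose that all their values have size at least $m$, where $1\le m\le|G|$, and put $H=1+\ln(|G|/m)$. If*
$$|Q|>100\,\ell\, nDH,$$
*then there are $z_1,z_2\in G$ such that more than $m_i$ rounds $e\in Q$ satisfy both $z_1\in F_1(e)$ and $z_2\in F_2(e)$.*

*Proof.* Suppose that no such pair exists. Order $G$ uniformly at random, and give each $e\in Q$ the *label* $(\min F_1(e),\min F_2(e))$. Whatever the order, each label is carried by at most $m_i$ rounds.

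A *stint* is a nonempty set consisting of all rounds of $Q$ with a given owner and a given label. By monotonicity and contiguity, the rounds of a stint are consecutive. We count the rounds of $Q$ according to the lengths of their stints.

**Case 1: stints of at most $D\Lambda^j$ rounds.** By Lemma 3, each process has at most $2H$ stints in expectation. As the phase is sparse, the expected number of rounds in these stints is at most
$$\frac{n}{\Lambda^j}\cdot2H\cdot D\Lambda^j=2nDH .$$

**Case 2: longer stints.** The length of such a stint lies in $(DB,2DB]$ for a unique power of two $B\ge\Lambda^j$, which we call its *type*. The length is at most $\min\{n,\Lambda^{j+2}\}$, so phase $j$ uses the pair $(D,B)$.

Fix $B$ and a block $v$ of $\mathcal P(D,B)$. We claim that the type-$B$ stints of all members of $v$ together have at most $2H$ distinct labels in expectation.

Let $Q_v(t)$ be the set of rounds of $Q$ that are owned by members of $v$ and completed by time $t$. When it is nonempty, define for $k=1,2$
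$$
F_k(v,t)=\begin{cases}\bigcup_{e\in Q_v(t)}F_k(e),&\text{if $F_k$ is increasing},\\[2pt] \bigcap_{e\in Q_v(t)}F_k(e),&\text{otherwise}.\end{cases}
$$
These sets are monotone in $t$ and do not depend on the random order.

Consider a type-$B$ stint of a member of $v$, with first round $f$ and last round $f'$. Let $t$ be the time of the write of $f$, so that $f\in Q_v(t)$. The stint has at least $DB$ further rounds, in which its owner reads the note of every member of $v$ after time $t$. Therefore $e\preceq f'$ for every $e\in Q_v(t)$.

It follows that $F_k(v,t)$ lies between $F_k(f)$ and $F_k(f')$ under inclusion. These two sets have the same minimum and have size at least $m$, so the same is true of $F_k(v,t)$. Thus the label of the stint is $(\min F_1(v,t),\min F_2(v,t))$. The claim follows from Lemma 3, applied to the times at which both $F_1(v,t)$ and $F_2(v,t)$ have size at least $m$.

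Now let $X_z$ be the set of owners of type-$B$ stints with label $z$. There are at most $2Dn/B$ blocks. By the claim, the expected number of pairs $(v,z)$ such that $v$ meets $X_z$ is at most $4nDH/B$.

On the other hand, $|X_z|\,DB\le m_i$, which gives $|X_z|\le n^{1-4/D}/(4B)$. By Lemma 1, the number of such pairs is at least $\frac D2\sum_z|X_z|$. Hence the number $\sum_z|X_z|$ of type-$B$ stints has expectation at most $8nH/B$, and these stints contain at most $16nDH$ rounds in expectation.

Adding Case 1 and the at most $6\ell+1$ types gives
$$|Q|\le(96\ell+18)\,nDH\le100\,\ell\, nDH,$$
a contradiction. ∎

### C. Existence of Rich Pairs

A direct application of Lemma 4 with $i=I$ and $m=1$ has both $D$ and $H$ of order $L$. We save a logarithmic factor by raising $i$ one step at a time, so that the main term of $H$ halves whenever $D$ doubles.

Set $N_2=1$. For $3\le i\le I$, set
$$\Delta_i=100\,\ell\, n\,(8L+3\ell\,2^i),\qquad N_i=N_{i-1}+\Delta_i,$$
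and let $N=2N_I+\Delta_I$. Since $2^I\le256L$, we have $N=O(nL\ell^2)$, and in particular $N\le nL^2$.

For $i\ge3$ we have $m_{i-1}\ge n^{1-8/2^i}$. So if $|G|\le N$ and $m\ge m_{i-1}$ in Lemma 4, then $H\le 3\ell+8L/2^i$, and
$$100\,\ell\, nDH\le\Delta_i. \tag{2}$$

**Lemma 5.** *Let $2\le i\le I$ and let $Q\subseteq E_j$ be contiguous. Then fewer than $N_i$ rounds of $Q$ have fewer than $m_i$ descendants in $Q$. The same holds for ancestors.*

*Proof.* We prove both statements together by induction on $i$. For $i=2$, they hold because every round is its own ancestor and descendant.

Let $i\ge3$, and suppose that at least $N_i$ rounds have fewer than $m_i$ descendants in $Q$. These rounds form a contiguous set. The $N_i$ of them that are completed earliest form a contiguous set $G$.

Let $Q'$ be the set of rounds of $G$ with at least $m_{i-1}$ ancestors in $G$. It is contiguous, and the induction hypothesis gives $|Q'|>N_i-N_{i-1}=\Delta_i$. By (2), Lemma 4 applies to $Q'$, with $F_1(e)=F_2(e)$ the set of ancestors of $e$ in $G$. It yields a round of $G$ with more than $m_i$ descendants in $Q'$, contrary to the choice of $G$.

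Exchanging ancestors and descendants proves the other statement. ∎

**Definition 3** (Rich pair). A pair $(a,b)$ of rounds of $E_j$ is *rich* if at least $16nL$ rounds $e\in E_j$ satisfy $a\preceq e\preceq b$.

**Lemma 6.** *Every contiguous subset of $E_j$ with at least $N$ rounds contains a rich pair.*

*Proof.* Let $G$ consist of the $N$ rounds of the subset that are completed earliest. Let $Q'$ be the set of rounds of $G$ that have at least $m_I$ ancestors and at least $m_I$ descendants in $G$. Both sets are contiguous, and Lemma 5 gives $|Q'|>N-2N_I=\Delta_I$.

Let $F_1(e)$ and $F_2(e)$ be the sets of ancestors and descendants of $e$ in $G$, respectively. By (2), Lemma 4 applies to $Q'$ with $i=I$. It gives $a,b\in G$ with more than $m_I\ge16nL$ rounds between them. ∎

### D. The Total Work

The rounds between a rich pair $(a,b)$ all inherit the knowledge of $a$, and all report to $b$. This forces progress.

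**Lemma 7.** *If $(a,b)$ is rich, then*
$$\frac{|U(b)|}{|U(a)|}\le\frac12\max\left\{\frac{|U(a)|}{n},\ \Lambda^{-j}\right\}.$$

*Proof.* Put $U=U(a)$ and $V=U(b)$. Let $X$ be the set of owners of the rounds of $E_j$ between $a$ and $b$, and suppose that $p\in X$ owns $y_p+1$ of them. These rounds of $p$ are consecutive.

After the first of them, $p$ knows every input outside $U$. By Step 1 and induction on $r$, after $r$ more rounds it also knows the first $r$ elements of $U$ under $\pi_p$. Its last such round is an ancestor of $b$, so the first $y_p$ elements of $U$ under $\pi_p$ avoid $V$.

We have $\sum_p y_p\ge16nL-n\ge12nL$ and $|X|\le n/\Lambda^j$. Lemma 2 gives $|V|/|U|\le(|U|+|X|)/(4n)$, which implies the claim. ∎

Combining the last two lemmas bounds the size of a phase.

**Lemma 8.** *We have*
$$|E_j|\le\Big(\ell+2+\frac{L}{1+3\ell j}\Big)N.$$

*Proof.* A *rich chain of length $T$* is a sequence $a_0,\dots,a_T$ in $E_j$ in which every pair $(a_k,a_{k+1})$ is rich. For such a chain, put $\delta_k=|U(a_k)|/n\in[1/n,1]$. Lemma 7 gives
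$$\delta_{k+1}\le\tfrac12\,\delta_k\max\{\delta_k,\Lambda^{-j}\}.$$

The links with $\delta_k>\Lambda^{-j}$ come first and satisfy $\delta_{k+1}\le\delta_k^2/2$. If there are $k_0$ of them, then $1/n\le\delta_{k_0}\le2^{1-2^{k_0}}$, so $k_0\le\ell+1$. Each remaining link divides $\delta_k$ by at least $2^{1+3\ell j}$. Therefore
$$T\le\ell+1+\frac{L}{1+3\ell j}.$$

Define the *height* of $e\in E_j$ as the greatest length of a rich chain whose last round is an ancestor of $e$, allowing length zero. Height is monotone, so the rounds of any given height form a contiguous set.

If $(a,b)$ is rich and $a_T\preceq a$, then $(a_T,b)$ is also rich. Hence $b$ has greater height than $a$. Thus no rich pair lies within a single height, and by Lemma 6 each height has fewer than $N$ rounds. ∎

We can now bound the work.

**Theorem 1.** *Construction 1 is a deterministic wait-free collect algorithm of reach 1 with work*
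$$O\big(n\log^2n\,(\log\log n)^4\big).$$

*Proof.* Phase 0 is trivially sparse. If phase $j$ is sparse, then Lemma 8 gives $|E_j|=O(nL^2\ell^2)$, so $|E_j|\le n\Lambda$. A process that owns a round of $E_{j+1}$ owns $\Lambda^{j+2}$ rounds of $E_j$. There are therefore at most $n/\Lambda^{j+1}$ such processes. By induction, every phase is sparse.

In particular, $E_j$ is empty for $j>L/(3\ell)$. Summing Lemma 8 over the other phases gives
$$
\sum_j|E_j|\le N\left[(\ell+2)\Big(\frac{L}{3\ell}+1\Big)+L+\frac{L}{3\ell}\sum_{j=1}^{L}\frac1j\right]=O(NL)=O(nL^2\ell^2).
$$
At most $n$ other rounds are started, and every round has $O(\ell^2)$ steps. ∎

## IV. A Nearly Matching Lower Bound for Algorithms of Bounded Reach

We construct a schedule from groups of geometrically increasing size. Each group spends $\Omega(n\log n)$ steps and never reads a note of an earlier group.

### A. A Random Schedule

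Fix a deterministic collect algorithm of reach $\kappa$, where $1\le\kappa\le n^{1/3}$, and fix the inputs. Let
$$h=\Big\lfloor\frac{\ln n}{10}\Big\rfloor,\qquad \lambda=\lceil2\kappa h\rceil,\qquad K=\Big\lfloor\frac{\log n}{2\log\lambda}\Big\rfloor\ge1 .$$
Put $\rho_k=\lambda^{-k}$ and $s_k=h\lambda^k$. For $k\in[K]$ we have $\rho_k\le1/2$ and $s_k\le h\sqrt n$.

**Construction 2.** Give each process $p$ an independent uniform number $\tau_p\in[0,1]$. For $k\in[K]$, define
$$Z_k=\{q:\tau_q\le\rho_{k+1}\},\qquad P_k=\{p:\ \rho_{k+1}<\tau_p\le\rho_k,\ \ \Gamma(p,s_k)\cap Z_k=\emptyset\}.$$
Run the members of $P_1\cup\dots\cup P_K$ one at a time, in increasing order of $\tau_p$. A member of $P_k$ runs until it has taken $s_k$ steps or has halted. The other processes take no steps.

The groups that run before $P_k$ are contained in $Z_k$, and the blind reads of $P_k$ avoid $Z_k$. By induction on the steps, members of $P_k$ hear only from members of $P_k$. Hence every note that they read outside $P_k$ is empty.

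### B. The Work of the Schedule

For $p\in P_k$, let $A(p)$ be the smallest set containing $p$ with the following property: if $q\in A(p)$ reads the note of some $r\in P_k$ with $\tau_r<\tau_q$, then $r\in A(p)$. The next lemma shows that this set is usually small.

**Lemma 9.** *For all $p\in[n]$ and $k\in[K]$, we have $\mathbb E\big[\,|A(p)|\ \big|\ p\in P_k\big]\le e^{2h}$.*

*Proof.* Condition on $Z_k$ and $\tau_p$, with values for which $p\in P_k$. Call a process $r$ *eligible* if $r\notin Z_k$ and $\Gamma(r,s_k)\cap Z_k=\emptyset$. Eligibility is now determined. The numbers $\tau_r$ with $r\notin Z_k\cup\{p\}$ are independent and uniform on $(\rho_{k+1},1]$.

We compute the run of $p$ by recursive calls. Suppose that the call for $q$ reaches a read of the note of $r\ne q$.

- If $r$ is not eligible, the note is empty.
- If $r$ is eligible, we ask whether $\tau_r<\tau_q$. If not, the note is empty.
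- If $r$ is eligible and $\tau_r<\tau_q$, then $r\in P_k$. We reveal $\tau_r$ and compute its final note by a recursive call, unless it has been computed already.

The values of $\tau$ decrease along nested calls, so the recursion is well defined. It makes exactly $|A(p)|$ calls.

At every moment, the unrevealed numbers $\tau_r$ of eligible processes are conditionally independent. Each is uniform on an interval $(c_r,1]$ with $c_r\le\rho_k\le1/2$, so its density is at most 2.

We claim that, given any history at the start of a call for a process $q$ with $\tau_q=t$, the expected number of calls nested at depth $d$ within it is at most $(2s_kt)^d/d!$. This is clear for $d=0$. The call contains at most $s_k$ reads, so by induction the expectation for $d\ge1$ is at most
$$s_k\int_0^t 2\,\frac{(2s_ku)^{d-1}}{(d-1)!}\,du=\frac{(2s_kt)^d}{d!}.$$
Summing over $d$ and using $s_k\tau_p\le h$ proves the lemma. ∎

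**Theorem 2.** *Let $1\le\kappa\le n^{1/3}$. Every deterministic collect algorithm of reach $\kappa$ has work*
$$\Omega\!\left(\frac{n\log^2n}{\log(\kappa\log n)}\right).$$

*Proof.* Suppose that $p\in P_k$ halts in Construction 2. We claim that $s_k|A(p)|\ge n$. Otherwise some input is probed by no member of $A(p)$. Change that input, and run only the members of $A(p)$, in the same order and for the same numbers of steps. Each of them sees exactly what it saw before. So $p$ gives the same output, which is now wrong.

By Lemma 9 and Markov's inequality,
$$\Pr[p\text{ halts}\mid p\in P_k]\le\frac{s_ke^{2h}}{n}\le h\,n^{-3/10}\le\frac12 .$$
By independence and a union bound over $\Gamma(p,s_k)\setminus\{p\}$,
$$\Pr[p\in P_k]\ge(\rho_k-\rho_{k+1})(1-\kappa s_k\rho_{k+1})\ge\frac{\rho_k}{2}\Big(1-\frac{\kappa h}{\lambda}\Big)\ge\frac{\rho_k}{4}.$$

A member of $P_k$ that does not halt takes $s_k$ steps. The expected number of steps of $P_k$ is therefore at least $n\rho_ks_k/8=nh/8$. Summing over $k$, some schedule has at least $nhK/8$ steps, which is the stated bound. ∎

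Theorems 1 and 2 together give the following.

**Corollary 1.** *If $1\le\kappa\le2^{(\log n)^{o(1)}}$, the optimal work of deterministic collect algorithms of reach $\kappa$ is $n(\log n)^{2+o(1)}$. Moreover, a deterministic algorithm with work $O(n\log n)$ can have reach $\kappa$ only if $\kappa=n^{\Omega(1)}$.*

**Remark 1.** Bounded reach allows Construction 2 to decide whom to leave out without looking at the run of the group. For a general algorithm this decision would depend on the run. The absence of a process could then reveal where the earlier groups are, and the proof of Lemma 9 would no longer apply.

## V. Conclusions

We reduced the deterministic work of cooperative collect from $O(n\log^7n)$ to $O(n\log^2n(\log\log n)^4)$. For algorithms of polylogarithmic reach, this is optimal within a factor $O((\log\log n)^5)$.

The main remaining question is whether unrestricted reach allows an exponent of $\log n$ below two. It would also be useful to construct the partitions and orders explicitly, and to extend the analysis to repeated collects, where the values must be fresh.

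## Appendix

### A. Proof of Lemma 1

We use the usual union bound for random expanders. Obtain each partition independently by cutting a uniformly random permutation of $[n]$ into consecutive pieces of size $B$, the last possibly shorter.

Fix $X$ of size $x$ with $1\le x\le n^{1-4/D}/(4B)$. In each permutation, expose the positions of the elements of $X$ one at a time. Call an exposure a *repeat* if it falls in a block that already contains an exposed element.

If $r<x$ elements have been exposed and their blocks have total size $S\le rB$, the probability of a repeat is
$$\frac{S-r}{n-r}\le\frac Sn\le\frac{xB}{n}\le\frac{n^{-4/D}}{4}.$$
If $X$ meets fewer than $Dx/2$ blocks, then more than half of the $Dx$ exposures are repeats. This has probability at most
$$2^{Dx}\big(n^{-4/D}/4\big)^{Dx/2}=n^{-2x}.$$
There are at most $n^x$ sets of size $x$, so the total failure probability is at most $\sum_{x\ge1}n^{-x}<1$. ∎

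### B. Proof of Lemma 2

Choose the orders independently and uniformly. Fix $U$, $V$, $X$ and $(y_p)$ that violate (1), and write $u=|U|$ and $g=|X|$.

The first $y_p$ elements of $U$ under $\pi_p$ avoid $V$ with probability at most $(1-|V|/u)^{y_p}$. The probability that this happens for all $p\in X$ is therefore at most
$$\exp\Big(-\frac{|V|}{u}\sum_{p\in X}y_p\Big)<n^{-3(u+g)}.$$
For given $u$ and $g$, there are at most $(2n)^u$ choices of $(U,V)$ and at most $(2n^2)^g$ choices of $(X,(y_p))$. The total failure probability is at most
$$\sum_{u\ge1}\Big(\frac2{n^2}\Big)^u\ \sum_{g\ge1}\Big(\frac2n\Big)^g<1 .$$
∎

### C. Table of Notation

| Symbol | Meaning |
|---|---|
| $L,\ \ell$ | $\lceil\log n\rceil$ and $\lceil\log L\rceil$ |
| $\Lambda$ | $2^{3\ell}$, the ratio between the lengths of successive phases |
| $\mathcal P(D,B)$ | $D$ partitions into blocks of size at most $B$ |
| $\pi_p$ | the probing order of process $p$ |
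| $U(e)$ | the inputs unknown at the end of round $e$ |
| $E_j$ | the open rounds of phase $j$ |
| $\preceq$ | the causal order on open rounds |
| $m_i,\ N_i$ | the thresholds in Lemma 5 |
| $N$ | the size of a contiguous set that forces a rich pair |
| $\kappa,\ \Gamma(p,s)$ | the reach, and the possible targets of blind reads |
| $P_k,\ s_k$ | a group in the lower bound, and its step budget per process |
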